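\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assum}[thm]{Assumption}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tens}{\boxtimes}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\wt}{wt}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
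\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sh}{\mathsf{h}}

\numberwithin{equation}{section}

\begin{document}

\title[Commutants of $C_2$-cofinite vertex operator algebras]{Commutants of $C_2$-cofinite vertex operator algebras: a counterexample and a mirror equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the commutant of a $C_2$-cofinite subalgebra in a $C_2$-cofinite vertex operator algebra need not be $C_2$-cofinite, even when both algebras are simple. In our examples the subalgebra is the triplet algebra $\mathcal{W}_2$, and its commutant has infinite length and a continuum of simple modules. The ambient algebra can be chosen to be of CFT type, or else $\mathbb{N}$-graded and self-contragredient. We also describe the case where two mutual commutants $U$ and $V$ in a simple vertex operator algebra $A$ are both simple, $\mathbb{N}$-graded, self-contragredient, and $C_2$-cofinite. Working in the Deligne tensor product of their module categories, we prove that $A$ induces a braid-reversed equivalence between tensor categories of $U$-modules and $V$-modules, with no semisimplicity hypothesis. If $A$ is both self-contragredient and of CFT type, then it is automatically a semisimple $U\otimes V$-module.
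\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Zhu's $C_2$-cofiniteness condition \cite{Zh} is the basic finiteness condition in the theory of vertex operator algebras. The modules for an $\NN$-graded $C_2$-cofinite algebra form a finite abelian category with a braided tensor structure \cite{Hu}. Call such an algebra \emph{strongly finite} if it is also simple and self-contragredient. McRae has recently shown that the module category of a strongly finite algebra is a modular tensor category, though usually not a semisimple one \cite{McR3}. Strongly finite algebras are thus the logarithmic counterparts of the chiral algebras of rational conformal field theory (see \cite{CG}), and one would like to know which constructions preserve their finiteness. For finite orbifolds the answer is known. If $A$ is simple, $C_2$-cofinite, and of CFT type, then $A^G$ is $C_2$-cofinite for any finite automorphism group $G$, by work of Miyamoto \cite{Mi} for solvable $G$ and of Riesen \cite{Ri} in general.

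In this paper, we study the other standard way of passing to a subalgebra, the commutant or coset construction \cite{FZ}. We call subalgebras $U,V\subseteq A$ a \emph{dual pair} if each is the commutant of the other and their conformal vectors add up to that of $A$. The coset problem is most often posed for rational algebras, but its two parts make sense without rationality:
\begin{enumerate}
\item[(I)] If $A$ and $U$ are simple and $C_2$-cofinite, is $V$ also $C_2$-cofinite?
\item[(II)] Does $A$ induce a \emph{mirror equivalence}, that is, a braid-reversed tensor equivalence between categories of $U$-modules and $V$-modules?
\end{enumerate}
Question (I) has a positive answer when $A$ is of CFT type and $U$ is a lattice algebra \cite{Mi, CKLR}. Question (II) was answered by Lin \cite{Lin} for strongly rational algebras, and in increasing generality by Creutzig--Kanade--McRae \cite{CKM2} and McRae \cite{McR2}. These three mirror theorems all concern the case where $A$ is a direct sum of tensor products of simple $U$- and $V$-modules.

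Our main result is that the answer to (I) is negative, already when $U$ is the triplet algebra $\cW_2$ of central charge $-2$ (see Theorem \ref{thm:commutant} and Section \ref{sec:examples} below):

\begin{thm}\label{thm:intro_counter}
There is a simple $\NN$-graded $C_2$-cofinite vertex operator algebra $A$ with a dual pair $(U,V)$ such that $U\cong\cW_2$ is strongly finite and $V$ is not $C_2$-cofinite. In fact, $V$ has an infinite strictly descending chain of ideals, and every complex number is the lowest conformal weight of a simple grading-restricted $V$-module. Moreover, $A$ can be chosen to have either one of the following properties:
\begin{enumerate}
\item $A$ is of CFT type, with central charge $-\frac{6}{5}$.
\item $A$ is self-contragredient, hence strongly finite, with central charge $-10$.
\end{enumerate}
\end{thm}

The algebra in (1) satisfies the hypotheses of the orbifold theorem of \cite{Mi, Ri}, so that theorem has no analogue for commutants. The algebra in (2) satisfies the hypotheses of \cite{McR3}, so strongly finite algebras are not closed under commutants.

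Our starting point is McRae's realization \cite{McR1} of a Deligne tensor product of module categories as a category of $U\otimes V$-modules. When neither factor is semisimple, this category contains much more than direct sums of modules $X\otimes Y$, and it is the natural place to look for an extension $A$ of $U\otimes V$. It allows us to answer (II) for all strongly finite dual pairs (see Theorem \ref{thm:mirror} and Corollary \ref{cor:semisimple}):

\begin{thm}\label{thm:intro_mirror}
Let $(U,V)$ be a dual pair of strongly finite subalgebras in a simple vertex operator algebra $A$. Let $\cU_A$ and $\cV_A$ be the categories of finite-length $U$-modules and $V$-modules, respectively, which embed in finite direct sums of copies of $A$. Then $\cU_A$ and $\cV_A$ are finite tensor categories, and there is a braid-reversed tensor equivalence $\tau:\cU_A\rightarrow\cV_A$ with
\[
\tau(X)\cong\Hom_U(X',A).
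\]
The composition multiplicities of the $U\otimes V$-module $A$ are the entries of the Cartan matrix of $\cU_A$. If $A$ is self-contragredient and of CFT type, then $\cU_A$, $\cV_A$, and $A$ are semisimple.
\end{thm}

The categorical argument follows the treatment of fusion categories by Davydov, Nikshych, and Ostrik \cite{DNO}. In place of semisimplicity we use \cite{McR1}, \cite{McR3}, and the theorem of Coulembier, Stroi\'nski, and Tubbenhauer that simple algebras are exact \cite{CST}. Non-semisimple categories $\cU_A$ do occur, as we show in Section \ref{subsec:nonss}.

Theorem \ref{thm:intro_mirror} also suggests where to look for a counterexample to (I). It shows that a strongly finite commutant forces $\Hom_U(-,A)$ to be exact on $\cU_A$. The algebra $\cW_2$ is the even part of the symplectic fermion superalgebra $SF$, and non-split extensions of $SF$-modules are detected by the zero modes of its two generators $\psi^\pm$. So we look for an algebra on which these zero modes act neither trivially nor freely. We take $SF\otimes V_\Lambda$ for a lattice $\Lambda$, and we embed $SF$ in it by
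\[
\psi^\pm\longmapsto\psi^\pm\otimes\vac+\vac\otimes G^\pm,
\]
where $G^\pm\in V_\Lambda$ are odd currents with regular operator products. The commutant lies in the kernel of $G^+_0$, which maps onto a smaller lattice algebra. An $\mathfrak{sl}_2$-symmetry rotating $G^+$ and $G^-$ then forces the image of the commutant to lie over a half-space of the smaller lattice. Along the boundary of that half-space we find a Heisenberg algebra, and its Fock modules give the continuum of simple modules.

Several ingredients of this construction are classical. Shifted conformal vectors on lattice algebras are studied in \cite{DM}, and deformations of fields by auxiliary nilpotent operators appear in \cite{FFHST}. The homotopy in Section \ref{subsec:quotient} comes from the topological twist of the $N=2$ superconformal algebra \cite{EY}. Passing to the cohomology of an odd operator of square zero is the idea behind the functor of Duflo and Serganova \cite{DS}, and kernels of screening operators with non-trivial cohomology are familiar from the logarithmic minimal models \cite{FGST}.

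We note two limits of Theorem \ref{thm:intro_counter}. Our subalgebra $U$ is not rational, so the theorem says nothing about commutants of rational subalgebras. Also, neither of our algebras $A$ is of CFT type and self-contragredient at the same time, and we do not settle (I) under both hypotheses together; see Remark \ref{rem:limits}.

\section{Preliminaries}

In this section, we fix notation and state the results on tensor categories and vertex operator algebras that we will use. All vector spaces are complex.

\subsection{Finite tensor categories}

Our terminology is that of \cite{EGNO}. In particular, a finite tensor category is rigid with simple unit, and tensor functors are exact. Projective objects in a finite tensor category are injective \cite[Proposition 6.1.3]{EGNO}, and the category is semisimple if its unit is projective \cite[Corollary 4.2.13]{EGNO}. A tensor functor $\cG:\cA\rightarrow\cB$ between finite tensor categories is \emph{surjective} if each object of $\cB$ is a subquotient of some $\cG(X)$. Such a functor sends projective objects to projective objects \cite[Theorem 2.5]{EO}.

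\begin{lemma}\label{lem:subquotients}
The essential image of a fully faithful tensor functor $\cG:\cA\rightarrow\cB$ between finite tensor categories is closed under subquotients.
\end{lemma}
\begin{proof}
The subquotients of the objects $\cG(X)$ form a finite tensor category, and we may replace $\cB$ by it. Then $\cG$ is surjective. Any projective object $R$ of $\cB$ is a subquotient of some $\cG(X)$. It is a subobject because it is projective, and then a direct summand because it is injective. Since $\cG$ is fully faithful, the corresponding idempotent comes from $\cA$, so $R$ is in the essential image. Every object of $\cB$ is the cokernel of a morphism between projective objects. As $\cG$ is full and exact, every object is in the essential image.
\end{proof}

Now let $(\cE,\tens,\cR)$ be a braided finite tensor category, and let $A\neq 0$ be a commutative algebra in $\cE$. The category $\cE_A$ of $A$-modules is monoidal under $\tens_A$. Induction is an exact monoidal functor $\cF:\cE\rightarrow\cE_A$, and
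\begin{equation}\label{eqn:Frobenius}
\Hom_A(\cF(Z),M)\cong\Hom_\cE(Z,M)
\end{equation}
naturally in $Z\in\cE$ and $M\in\cE_A$. Induction is also central: with the usual conventions (see \cite[Section 3]{DMNO}), there are isomorphisms
\begin{equation}\label{eqn:central}
\sigma_{Z,M}:\cF(Z)\tens_A M\longrightarrow M\tens_A\cF(Z),
\end{equation}
natural in $Z$ and $M$, such that $\sigma_{Z,\cF(\widetilde{Z})}$ is identified with $\cF(\cR_{Z,\widetilde{Z}})$.

\begin{prop}\label{prop:simple_algebra}
If the only ideals of $A$ are $0$ and $A$, then $\cE_A$ is a finite tensor category.
\end{prop}
\begin{proof}
By the main theorem of \cite{CST}, a simple algebra in a finite tensor category is exact. Hence the $A$-bimodules in $\cE$ form a finite tensor category \cite[Section 7.11]{EGNO}. The braiding identifies $\cE_A$ with a full monoidal subcategory which is closed under subquotients. Each $M\in\cE_A$ is a quotient of some $\cF(Z)$, so its duals embed in the inductions of the duals of $Z$, and therefore lie in $\cE_A$. (See also \cite{SY}.)
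\end{proof}

\subsection{Vertex operator algebras and dual pairs}

We use the conventions of \cite{LL}, writing $Y(a,x)=\sum_{n\in\ZZ}a_nx^{-n-1}$. A vertex operator algebra $A=\bigoplus_n A_{(n)}$ is \emph{of CFT type} if it is $\NN$-graded and $A_{(0)}=\CC\vac$. It is \emph{$C_2$-cofinite} if the vectors $a_{-2}b$ span a subspace of finite codimension; this condition does not depend on the conformal vector. We write $\rep(A)$ for the category of grading-restricted generalized $A$-modules, and $X'$ for the contragredient of $X$. If $A$ is $\NN$-graded and $C_2$-cofinite, then $\rep(A)$ is a finite abelian category (see \cite{Hu} and \cite[Section 2.3]{McR1}), so it has finitely many simple objects.

The \emph{commutant} of a subalgebra $U$ of a vertex superalgebra $A$ consists of those $a\in A$ such that $u_na=0$ for all $u\in U$ and $n\geq 0$. If $U$ has its own conformal vector $\omega_U$, we write $L_U(n)=(\omega_U)_{n+1}$. The following lemma is well known \cite{FZ}.

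\begin{lemma}\label{lem:commutant}
The commutant of $U$ in $A$ is $\Ker L_U(-1)$.
\end{lemma}
\begin{proof}
One inclusion is clear. Suppose that $L_U(-1)a=0$ and $u\in U$. For $n\geq 0$ we have $[L_U(-1),u_{n+1}]=-(n+1)u_n$, so $u_{n+1}a=0$ implies $u_na=0$. Now use descending induction on $n$.
\end{proof}

\begin{defn}
A \emph{dual pair} in a vertex operator algebra $(A,\omega)$ is a pair of graded subalgebras $U$ and $V$, with conformal vectors $\omega_U$ and $\omega_V$, such that each is the commutant of the other and $\omega=\omega_U+\omega_V$.
\end{defn}

Let $\cU\subseteq\rep(U)$ and $\cV\subseteq\rep(V)$ be full subcategories closed under subquotients and finite direct sums. Following \cite{McR1}, let $\cD(\cU,\cV)$ be the category of finite-length modules in $\rep(U\otimes V)$ in which each vector generates a $U$-module belonging to $\cU$ and a $V$-module belonging to $\cV$. We collect the results of McRae that we need.

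\begin{thm}\label{thm:McRae}
Let $U$ and $V$ be strongly finite, and let $\cU$ and $\cV$ be as above.
\begin{enumerate}
\item \cite[Theorem 1.3]{McR3} The categories $\rep(U)$, $\rep(V)$, and $\rep(U\otimes V)$ are braided finite tensor categories. Their duals are given by contragredients.
\item \cite[Corollary 1.3, Remark 3.12]{McR1} The category $\rep(U\otimes V)$ equals $\cD(\rep(U),\rep(V))$, and it is the Deligne tensor product of $\rep(U)$ and $\rep(V)$ as a braided tensor category. In particular,
\[
(X_1\otimes Y_1)\tens(X_2\otimes Y_2)\cong(X_1\tens X_2)\otimes(Y_1\tens Y_2),
\]
and under this isomorphism the braiding is $\cR_{X_1,X_2}\otimes\cR_{Y_1,Y_2}$.
\item \cite[Propositions 3.2, 3.3, 3.5]{McR1} The objects of $\cD(\cU,\cV)$ are the quotients of finite direct sums of modules $X\otimes Y$ with $X\in\cU$ and $Y\in\cV$. The simple objects are the modules $X\otimes Y$ with $X$ and $Y$ simple.
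\item \cite[Theorem 3.11]{McR1} If $P_X$ and $P_Y$ are projective covers of simple objects $X\in\cU$ and $Y\in\cV$, then $P_X\otimes P_Y$ is a projective cover of $X\otimes Y$ in $\cD(\cU,\cV)$.
\end{enumerate}
\end{thm}

\subsection{Symplectic fermions and lattice vertex superalgebras}\label{subsec:free_fields}

The symplectic fermion superalgebra $SF$ \cite{Ka, Ab} is generated by odd vectors $\psi^+$ and $\psi^-$ whose modes satisfy
\begin{equation}\label{eqn:SF}
[\psi^+_m,\psi^-_n]=m\delta_{m+n,0},\qquad[\psi^\pm_m,\psi^\pm_n]=0.
\end{equation}
Here and below, brackets are supercommutators. As a vector space, $SF$ is the exterior algebra on the modes $\psi^\pm_{-n}$, $n\geq 1$, and the zero modes $\psi^\pm_0$ act on it as $0$. It is simple, and any two odd vectors in a non-zero vertex superalgebra which satisfy \eqref{eqn:SF} generate a copy of it. The conformal vector $\omega_{SF}=\psi^-_{-1}\psi^+$ has central charge $-2$ and makes $\psi^\pm$ primary of weight $1$. The even part $SF_{\bar 0}$ is the triplet algebra $\cW_2$. It is strongly finite and of CFT type, and $SF_{\bar 1}$ is a simple $\cW_2$-module \cite{Ab}.

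The positive modes $\psi_n^\pm$ act on the exterior algebra as non-zero multiples of the partial derivatives. Thus for any vertex superalgebra $C$,
\begin{equation}\label{eqn:SF_commutant}
\lbrace a\in SF\otimes C\mid\psi^\pm_na=0\ \text{for all}\ n\geq 0\rbrace=\vac\otimes C.
\end{equation}
The Lie algebra $\mathfrak{sl}_2=\langle\se,\sh,\sff\rangle$ acts on $SF$ by derivations preserving conformal weights, with
\begin{equation}\label{eqn:doublet}
\se\psi^+=0,\qquad\se\psi^-=\psi^+,\qquad\sff\psi^+=\psi^-,\qquad\sff\psi^-=0,\qquad\sh\psi^\pm=\pm\psi^\pm.
\end{equation}

Next let $\Lambda$ be a positive-definite odd integral lattice, let $M(1)$ be the Heisenberg algebra of $\mathfrak{h}=\CC\otimes\Lambda$, and let $V_\Lambda=\bigoplus_{\lambda\in\Lambda}M(1)\otimes e^\lambda$ be the lattice vertex superalgebra \cite[Chapter 5]{Kac}. It is simple, and the kernel of its translation operator is $\CC\vac$. The vector $e^\lambda$ has the parity of $(\lambda,\lambda)$, and
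\begin{equation}\label{eqn:lattice}
Y(e^\lambda,x)e^\mu=\pm x^{(\lambda,\mu)}\exp\bigg(\sum_{n\geq 1}\frac{\lambda_{-n}}{n}x^n\bigg)e^{\lambda+\mu}.
\end{equation}
In particular,
\begin{equation}\label{eqn:regular}
(e^\lambda)_ne^\mu=0\quad\text{for all}\ n\geq 0\ \text{whenever}\ (\lambda,\mu)\geq 0.
\end{equation}

For $\rho\in\QQ\otimes\Lambda$, adding $\rho_{-2}\vac$ to the standard conformal vector gives a conformal vector $\omega_\rho$ of central charge $\mathrm{rank}\,\Lambda-12(\rho,\rho)$ \cite{DM}. For $\omega_\rho$, the vector $e^\lambda$ is primary of weight
\[
\wt(\lambda)=\tfrac{1}{2}(\lambda,\lambda)-(\rho,\lambda),
\]
and for $h\in\mathfrak{h}$,
\begin{equation}\label{eqn:L1}
L(1)h_{-1}e^\lambda=(h,\lambda-2\rho)e^\lambda.
\end{equation}
We will always assume that $\wt(\lambda)\in\NN$ for all $\lambda\in\Lambda$. We then set
\[
\bA=SF\otimes V_\Lambda,\qquad\omega=\omega_{SF}\otimes\vac+\vac\otimes\omega_\rho,\qquad A(\Lambda,\rho)=\bA_{\bar 0}.
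\]

\begin{lemma}\label{lem:ambient}
The algebra $A(\Lambda,\rho)$ is a simple $\NN$-graded $C_2$-cofinite vertex operator algebra of central charge $\mathrm{rank}\,\Lambda-2-12(\rho,\rho)$.
\end{lemma}
\begin{proof}
The weight spaces are finite dimensional because $\Lambda$ is positive definite. The superalgebra $\bA$ is simple, so for any non-zero even $a$ it is spanned by the vectors $b_na$, $b\in\bA$ \cite[Proposition 4.5.6]{LL}. Its even part is then spanned by those $b_na$ with $b$ even, and this shows that $\bA_{\bar 0}$ is simple.

Let $\Lambda_0$ be the even sublattice of $\Lambda$, and let $\Lambda_1$ be its complement. Then
\[
\bA_{\bar 0}=(SF_{\bar 0}\otimes V_{\Lambda_0})\oplus(SF_{\bar 1}\otimes V_{\Lambda_1}).
\]
With its standard conformal vector, the first summand is a $C_2$-cofinite vertex operator algebra of CFT type. The second summand is a simple module for the first, so it is a $C_2$-cofinite module by \cite[Proposition 5.2]{ABD}. Hence $\bA_{\bar 0}$ is $C_2$-cofinite.
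\end{proof}

\section{Mirror equivalence for strongly finite dual pairs}

In this section, $(U,V)$ is a dual pair of strongly finite subalgebras in a simple vertex operator algebra $A$. Since $U\otimes V$ is simple, it embeds in $A$. We set $\cE=\rep(U\otimes V)$.

\subsection{Induction from the two factors}

By \cite{HKL, CKM1}, $A$ is a commutative algebra in $\cE$ whose multiplication is induced by its vertex operator. Its ideals in $\cE$ are therefore its ideals as a vertex operator algebra, and $\cE_A$ is a finite tensor category by Proposition \ref{prop:simple_algebra}. By Theorem \ref{thm:McRae}(2), we have tensor functors
\begin{align*}
\cF_U&:\rep(U)\longrightarrow\cE_A,& X&\longmapsto\cF(X\otimes V),\\
\cF_V&:\rep(V)\longrightarrow\cE_A,& Y&\longmapsto\cF(U\otimes Y).
\end{align*}

\begin{prop}\label{prop:fully_faithful}
The functors $\cF_U$ and $\cF_V$ are fully faithful, and their essential images are closed under subquotients.
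\end{prop}
\begin{proof}
A $U\otimes V$-module map $X\otimes V\rightarrow A$ is determined by its restriction to $X\otimes\vac$. This restriction takes values in the commutant of $V$, which is $U$. So the map is $f\otimes\Id_V$ followed by the inclusion $U\otimes V\rightarrow A$, for a unique $f\in\Hom_U(X,U)$. By \eqref{eqn:Frobenius}, this means that
\[
\cF_U:\Hom_U(X,U)\longrightarrow\Hom_A(\cF_U(X),\cF_U(U))
\]
is bijective for all $X$. Tensor functors respect the isomorphisms $\Hom(X_1,X_2)\cong\Hom(X_2'\tens X_1,U)$ given by rigidity, so $\cF_U$ is fully faithful. The same argument applies to $\cF_V$, and the last assertion follows from Lemma \ref{lem:subquotients}.
\end{proof}

Let $\cK\subseteq\cE_A$ be the intersection of the two essential images. It is closed under direct sums, subquotients, tensor products, and duals. Define
\[
\cU_A=\cF_U^{-1}(\cK),\qquad\cV_A=\cF_V^{-1}(\cK);
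\]
we will see in Theorem \ref{thm:mirror} that these are the categories of Theorem \ref{thm:intro_mirror}. Both are finite tensor categories equivalent to $\cK$. So there is a tensor equivalence $\tau:\cU_A\rightarrow\cV_A$, together with a monoidal natural isomorphism $\varphi:\cF_U\rightarrow\cF_V\circ\tau$ of functors on $\cU_A$.

\begin{prop}\label{prop:reversed}
The equivalence $\tau$ is braid-reversed, that is, it takes $\cR_{X_1,X_2}$ to $\cR^{-1}_{\tau(X_2),\tau(X_1)}$.
\end{prop}
\begin{proof}
Put $Z_1=X_1\otimes V$ and $Z_2=U\otimes\tau(X_2)$. By Theorem \ref{thm:McRae}(2), the double braiding of $Z_1$ and $Z_2$ is the identity. Thus the isomorphisms \eqref{eqn:central} satisfy
\[
\sigma_{Z_1,\cF(Z_2)}=\sigma_{Z_2,\cF(Z_1)}^{-1}.
\]
Using this and the naturality of $\sigma$ in its second argument, we get
\begin{align*}
(\varphi_{X_2}\tens_A\varphi_{X_1})\circ\cF_U(\cR_{X_1,X_2})
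&=(\varphi_{X_2}\tens_A\varphi_{X_1})\circ\sigma_{Z_1,\cF_U(X_2)}\\
&=(\Id\tens_A\varphi_{X_1})\circ\sigma_{Z_1,\cF(Z_2)}\circ(\Id\tens_A\varphi_{X_2})\\
&=(\Id\tens_A\varphi_{X_1})\circ\sigma_{Z_2,\cF(Z_1)}^{-1}\circ(\Id\tens_A\varphi_{X_2})\\
&=\sigma_{Z_2,\cF_V(\tau(X_1))}^{-1}\circ(\varphi_{X_1}\tens_A\varphi_{X_2})\\
&=\cF_V(\cR_{\tau(X_2),\tau(X_1)})^{-1}\circ(\varphi_{X_1}\tens_A\varphi_{X_2}).
\end{align*}
The claim follows because $\varphi$ is monoidal and $\cF_V$ is faithful.
\end{proof}

\subsection{$A$ as an object of the Deligne tensor product}

For $X\in\rep(U)$, the space $\Hom_U(X,A)$ is a weak $V$-module through the action of $V$ on $A$. For a simple object $X$ of $\cU_A$, let $P_X$ denote its projective cover in $\cU_A$.

\begin{thm}\label{thm:mirror}
With the notation above:
\begin{enumerate}
\item $A$ is an object of $\cD(\cU_A,\cV_A)$.
\item For $X\in\cU_A$, there is a natural $V$-module isomorphism $\Hom_U(X,A)\cong\tau(X')$. In particular, $\Hom_U(-,A)$ is exact on $\cU_A$.
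\item $\cU_A$ consists of the finite-length $U$-modules which embed in finite direct sums of copies of $A$, and likewise for $\cV_A$.
\item For simple $X_1,X_2\in\cU_A$, we have $[A:X_1\otimes\tau(X_2)']=[P_{X_1}:X_2]$.
\end{enumerate}
\end{thm}
\begin{proof}
For $X\in\rep(U)$ and $Y\in\rep(V)$, Theorem \ref{thm:McRae}(2) gives $X\otimes Y\cong(X\otimes V)\tens(U\otimes Y)$. So \eqref{eqn:Frobenius} and rigidity give natural isomorphisms
\begin{equation}\label{eqn:hom}
\Hom_\cE(X\otimes Y,A)\cong\Hom_A(\cF_U(X)\tens_A\cF_V(Y),A)\cong\Hom_A(\cF_V(Y),\cF_U(X')).
\end{equation}
The image of any morphism $\cF_V(Y)\rightarrow\cF_U(X')$ lies in $\cK$ by Proposition \ref{prop:fully_faithful}. Such a morphism therefore factors as
\[
\cF_V(Y)\twoheadrightarrow\cF_V(\overline{Y})\xrightarrow{\cong}\cF_U(\overline{X}{}')\hookrightarrow\cF_U(X'),
\]
where $\overline{X}\in\cU_A$ is a quotient of $X$ and $\overline{Y}\in\cV_A$ is a quotient of $Y$. By naturality of \eqref{eqn:hom}, each map $X\otimes Y\rightarrow A$ factors through such a module $\overline{X}\otimes\overline{Y}$. Since $A$ is a quotient of a finite direct sum of modules $X\otimes Y$, part (1) follows from Theorem \ref{thm:McRae}(3).

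For (2), take $X\in\cU_A$ and put $N=\Hom_U(X,A)$. Evaluation at finitely many generators of $X$ embeds $N$ in a finite direct sum of copies of $A$, so $N$ is a union of submodules belonging to $\cV_A$. From \eqref{eqn:hom}, the isomorphism $\varphi_{X'}$, and the full faithfulness of $\cF_V$, we obtain
\begin{equation}\label{eqn:hom2}
\Hom_V(Y,N)\cong\Hom_\cE(X\otimes Y,A)\cong\Hom_V(Y,\tau(X')),
\end{equation}
naturally in $X\in\cU_A$ and $Y\in\rep(V)$. The identity of $\tau(X')$ then gives a map $j:\tau(X')\rightarrow N$, natural in $X$, which induces a bijection on $\Hom_V(Y,-)$ for every $Y$. Taking $Y=\Ker j$ shows that $j$ is injective. Letting $Y$ run over the finite-length submodules of $N$ shows that $j$ is surjective.

For (3), any finite-length submodule of $A^{\oplus n}$ lies in $\cU_A$ by (1). Conversely, let $X\in\cU_A$, and let $X_0$ be the common kernel of all $U$-module maps $X\rightarrow A$. The restriction map $\Hom_U(X,A)\rightarrow\Hom_U(X_0,A)$ is zero, and it is surjective by (2). So $\tau(X_0')=0$, and thus $X_0=0$. As $X$ has finite length, finitely many maps $X\rightarrow A$ already have zero common kernel. The statement for $\cV_A$ follows by exchanging $U$ and $V$.

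For (4), Theorem \ref{thm:McRae}(4) shows that $P_{X_1}\otimes\tau(P_{X_2'})$ is a projective cover of $X_1\otimes\tau(X_2)'$ in $\cD(\cU_A,\cV_A)$. Hence by (1) and \eqref{eqn:hom2},
\[
[A:X_1\otimes\tau(X_2)']=\dim\Hom_V(\tau(P_{X_2'}),\tau(P_{X_1}'))=[P_{X_1}':X_2']=[P_{X_1}:X_2].\qedhere
\]
\end{proof}

\begin{cor}\label{cor:semisimple}
If $A$ is self-contragredient and of CFT type, then $\cU_A$ and $\cV_A$ are semisimple, and
\[
A\cong\bigoplus_X X\otimes\tau(X)'
\]
as a $U\otimes V$-module, where $X$ runs over the simple objects of $\cU_A$.
\end{cor}
\begin{proof}
Since $A_{(0)}=\CC\vac$, a non-degenerate invariant bilinear form on $A$ satisfies $(\vac,\vac)\neq 0$. Its restriction to the simple algebra $U\otimes V$ is then non-degenerate, so $U\otimes V$ is a direct summand of $A$. In particular, $U$ is a direct summand of $A$ as a $U$-module. By Theorem \ref{thm:mirror}(2), $U$ is injective in $\cU_A$, and by duality it is projective. So $\cU_A$ is semisimple, and so is $\cV_A$. Then $\cD(\cU_A,\cV_A)$ is semisimple by Theorem \ref{thm:McRae}(3), and the decomposition follows from parts (1) and (4) of Theorem \ref{thm:mirror}.
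\end{proof}

This completes the proof of Theorem \ref{thm:intro_mirror}.

\section{Commutants of the triplet algebra}

In this section, we embed $\cW_2$ in the algebras $A(\Lambda,\rho)$ of Section \ref{subsec:free_fields} and show that its commutant is not $C_2$-cofinite. We work in the following setting, of which Section \ref{sec:examples} gives two instances.

\begin{assum}\label{assum}
We have $\wt(\lambda)\in\NN$ for all $\lambda\in\Lambda$, and there are $\beta_+,\beta_-\in\Lambda$ such that
\[
(\beta_\pm,\beta_\pm)=3,\qquad(\beta_+,\beta_-)=2,\qquad(\rho,\beta_\pm)=\tfrac{1}{2}.
\]
\end{assum}

Set $\alpha=\beta_+-\beta_-$ and $\gamma=3\beta_--2\beta_+$. Then
\begin{gather*}
(\alpha,\alpha)=2,\qquad(\alpha,\beta_\pm)=\pm 1,\qquad(\rho,\alpha)=0,\\
(\gamma,\gamma)=15,\qquad(\gamma,\beta_+)=0,\qquad(\gamma,\beta_-)=5,\qquad(\gamma,\alpha)=-5,\qquad(\rho,\gamma)=\tfrac{1}{2}.
\end{gather*}
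We say that vectors in $M(1)\otimes e^\lambda$, or in $SF\otimes M(1)\otimes e^\lambda$, have \emph{charge} $(\beta_+,\lambda)$.

\subsection{The dual pair}

The even vectors $e^{\pm\alpha}$ and $\alpha_{-1}\vac$ have weight $1$. Their zero modes give an action of $\mathfrak{sl}_2$ on $V_\Lambda$ by derivations preserving conformal weights:
\[
\se=(e^\alpha)_0,\qquad\sh=\alpha_0,\qquad\sff=\pm(e^{-\alpha})_0,
\]
with the sign chosen so that $[\se,\sff]=\sh$. Put
\[
G^+=e^{\beta_+},\qquad G^-=\sff G^+=\pm e^{\beta_-}.
\]
These are odd primary vectors of weight $1$, with charges $3$ and $2$. By \eqref{eqn:regular}, $\se G^+=\sff G^-=0$, so $G^\pm$ satisfy the same relations \eqref{eqn:doublet} as $\psi^\pm$. Again by \eqref{eqn:regular}, all modes of $G^+$ and $G^-$ anticommute with one another. It follows that
\[
\chi^\pm=\psi^\pm\otimes\vac+\vac\otimes G^\pm\in\bA
\]
satisfy \eqref{eqn:SF}. So $\psi^\pm\mapsto\chi^\pm$ defines an isomorphism $\iota$ from $SF$ onto a graded subalgebra $\bU\subseteq\bA$, with conformal vector $\omega_U=\chi^-_{-1}\chi^+$. Let
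\[
\bV=\lbrace a\in\bA\mid\chi^\pm_na=0\ \text{for all}\ n\geq 0\rbrace
\]
be the commutant of $\bU$ in $\bA$, and set
\[
A=A(\Lambda,\rho),\qquad U=\bU_{\bar 0}\cong\cW_2,\qquad V=\bV_{\bar 0},\qquad\omega_V=\omega-\omega_U.
\]

\begin{prop}\label{prop:dual_pair}
The vector $\omega_V$ is a conformal vector for $V$, and $(U,V)$ is a dual pair in $A$.
\end{prop}
\begin{proof}
The vectors $\chi^\pm$ are primary of weight $1$ for both $\omega$ and $\omega_U$. Hence
\[
[L(m),\chi^\pm_n]=-n\chi^\pm_{m+n}=[L_U(m),\chi^\pm_n],
\]
which shows that $\omega_V\in V$. It also gives $L(1)\omega_U=\chi^-_0\chi^+=0$ and $L(2)\omega_U=\chi^-_1\chi^+=-\vac$. On $\bV$ we have $L_V(n)=L(n)$ for $n\geq -1$. Thus $L_V(1)\omega_V=0$, $L_V(2)\omega_V\in\CC\vac$, and $L_V(n)\omega_V=0$ for $n\geq 3$, so $\omega_V$ is a conformal vector for $\bV$ and for $V$. By Lemma \ref{lem:commutant}, the commutant of $U$ in $A$ is $A\cap\Ker L_U(-1)=A\cap\bV=V$.

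To identify the commutant of $V$, it is enough by the same lemma to show that the kernel of $L_V(-1)$ on $\bA$ is $\bU$. This kernel contains $\bU$. For $u\in SF$, the difference $\iota(u)-u\otimes\vac$ is a sum of vectors of positive charge. Applying this to $u=\omega_{SF}$, we see that $L_V(-1)$ is the sum of $\Id\otimes L(-1)$ and of operators that strictly raise charge. So if $a\neq 0$ and $L_V(-1)a=0$, then the component of $a$ of lowest charge is killed by $\Id\otimes L(-1)$. That component thus has the form $u\otimes\vac$, and in particular it has charge $0$. Now $a-\iota(u)$ is killed by $L_V(-1)$ and has only components of positive charge. By what we have just shown, $a-\iota(u)=0$.
\end{proof}

\subsection{A quotient of the kernel of a screening operator}\label{subsec:quotient}

Let $Q=G^+_0$. This is an odd derivation of $V_\Lambda$ which has square zero and raises charge by $3$. Its kernel $K$ is a $\Lambda$-graded subalgebra, and its image $QV_\Lambda$ is an ideal of $K$.

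Let $M^\perp\subseteq M(1)$ be the subalgebra generated by the orthogonal complement of $\beta_+$ in $\mathfrak{h}$, and set
\[
C=\bigoplus_{(\beta_+,\lambda)=0}M^\perp\otimes e^\lambda,\qquad C^1=\bigoplus_{(\beta_+,\lambda)=1}M^\perp\otimes e^\lambda.
\]
Then $C$ is a lattice subalgebra of $V_\Lambda$. The orthogonal projection of $\rho$ to $\CC\beta_+$ is $\beta_+/6$, so
\[
\omega_\rho=\omega^\parallel+\omega^\perp,\qquad\omega^\parallel=\tfrac{1}{6}\big((\beta_+)_{-1}^2+(\beta_+)_{-2}\big)\vac,
\]
where $\omega^\perp\in M^\perp$ is a conformal vector for $C$.

\begin{prop}\label{prop:quotient}
The algebra $C$ is contained in $K$, and there is a homomorphism of $\Lambda$-graded vertex superalgebras $p:K\rightarrow C$ which is the identity on $C$. The vectors $\omega_\rho$, $G^\pm$, and $e^\alpha$ lie in $K$, and
\[
p(\omega_\rho)=\omega^\perp,\qquad p(G^+)=p(G^-)=p(e^\alpha)=0.
\]
\end{prop}
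\begin{proof}
Since $(\beta_+,-\beta_+)=-3$, formula \eqref{eqn:lattice} gives
\[
Qe^{-\beta_+}=\pm\tfrac{1}{2}\big((\beta_+)_{-1}^2+(\beta_+)_{-2}\big)\vac=\pm 3\omega^\parallel.
\]
Therefore the operator $D=(\omega^\parallel)_1$ satisfies
\begin{equation}\label{eqn:homotopy}
D=\pm\tfrac{1}{3}[Q,(e^{-\beta_+})_1],
\end{equation}
and in particular it commutes with $Q$. The operator $D$ is diagonalizable. On a monomial of charge $k$ which has weight $j$ in the oscillators $(\beta_+)_{-n}$, it acts by
\[
\frac{k(k-1)}{6}+j.
\]
Since $k\in\ZZ$ and $j\in\NN$, we get $\Ker D=C\oplus C^1$.

The operator $Q$ preserves $\Ker D$ and raises charge by $3$, so it vanishes on $\Ker D$. It follows that $QV_\Lambda$ lies in the sum of the eigenspaces of $D$ with non-zero eigenvalue. On the other hand, \eqref{eqn:homotopy} shows that any vector of $K$ in such an eigenspace lies in $QV_\Lambda$. We conclude that
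\[
K=C\oplus I,\qquad\text{where}\quad I=C^1\oplus QV_\Lambda.
\]
This decomposition is $\Lambda$-graded, so $I$ contains every vector of $K$ of non-zero charge.

We claim that $I$ is an ideal of $K$. Any product with a factor in $QV_\Lambda$ lies in $QV_\Lambda$. Any product of a vector in $C^1$ with a vector in $C$ or $C^1$, in either order, is a vector in $K$ of charge $1$ or $2$, and so it lies in $I$. This proves the claim. Since $C$ is a subalgebra, the projection $p:K\rightarrow C$ along $I$ is a homomorphism.

Finally, $\omega^\parallel\in QV_\Lambda$ and $\omega^\perp\in C$. The vectors $G^+$, $G^-$, and $e^\alpha$ lie in $K$ by \eqref{eqn:regular}, and they lie in $I$ because their charges are $3$, $2$, and $1$.
\end{proof}

\subsection{The commutant}

For $m\in\ZZ$, let $C_m\subseteq C$ be the eigenspace of $\alpha_0$ with eigenvalue $m$, and let $C_{\leq m}=\bigoplus_{l\leq m}C_l$. Then $C_{\leq 0}$ is a subalgebra of $C$, and $C_{\leq m}$ is an ideal of $C_{\leq 0}$ for each $m\leq 0$. The key step is the following proposition.

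\begin{prop}\label{prop:half}
There is a homomorphism of vertex superalgebras $\pi:\bV\rightarrow C_{\leq 0}$ such that $\pi(\omega_V)=\omega^\perp$. For each $n\in\NN$, the vector $\vac\otimes e^{n\gamma}$ lies in $\bV$, and $\pi(\vac\otimes e^{n\gamma})=e^{n\gamma}$.
\end{prop}
\begin{proof}
Since $\psi^+_0=0$ on $SF$, we have $\chi^+_0=\Id\otimes Q$, and so $\bV\subseteq SF\otimes K$. Consider the homomorphism
\[
\Pi=\Id\otimes p:SF\otimes K\longrightarrow SF\otimes C.
\]
By Proposition \ref{prop:quotient}, the vectors $\chi^\pm$ lie in its domain, and $\Pi(\chi^\pm)=\psi^\pm\otimes\vac$. Thus for $v\in\bV$ and $n\geq 0$,
\[
\psi^\pm_n\Pi(v)=\Pi(\chi^\pm_nv)=0.
\]
By \eqref{eqn:SF_commutant}, $\Pi(v)=\vac\otimes\pi(v)$ for a homomorphism $\pi:\bV\rightarrow C$. We have $\pi(\omega_V)=\omega^\perp$ because
\[
\Pi(\omega)=\omega_{SF}\otimes\vac+\vac\otimes\omega^\perp,\qquad\Pi(\omega_U)=\omega_{SF}\otimes\vac.
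\]
Since $(\beta_\pm,n\gamma)\geq 0$, \eqref{eqn:regular} shows that $\vac\otimes e^{n\gamma}\in\bV$. Its image under $\pi$ is $e^{n\gamma}$ because $e^{n\gamma}\in C$.

It remains to show that $\pi(\bV)\subseteq C_{\leq 0}$. Let $\mathfrak{sl}_2$ act diagonally on $\bA=SF\otimes V_\Lambda$. This is an action by derivations preserving conformal weights. It preserves the span of $\chi^+$ and $\chi^-$, since $\psi^\pm$ and $G^\pm$ both satisfy \eqref{eqn:doublet}. So it preserves $\bV$, which is therefore a direct sum of finite-dimensional $\mathfrak{sl}_2$-modules.

For $v\in\bV$, we have
\[
\Pi(\se v)=(\se\otimes\Id)\Pi(v)+(\vac\otimes p(e^\alpha))_0\Pi(v)=0,
\]
because $\Pi(v)\in\vac\otimes C$ and $p(e^\alpha)=0$. Since $p$ preserves the $\Lambda$-grading, we also have
\[
\Pi(\sh v)=(\sh\otimes\Id+\Id\otimes\alpha_0)\Pi(v)=\vac\otimes\alpha_0\pi(v).
\]
Now suppose that $\sh v=mv$. The second formula shows that $\pi(v)\in C_m$. If $m>0$, then $v\in\se\bV$, as this holds for vectors of positive weight in any finite-dimensional $\mathfrak{sl}_2$-module. In that case $\pi(v)=0$ by the first formula.
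\end{proof}

We can now prove the main theorem of this section.

\begin{thm}\label{thm:commutant}
Under Assumption \ref{assum}, the commutant $V$ of $U\cong\cW_2$ in $A(\Lambda,\rho)$ has the following properties:
\begin{enumerate}
\item $V$ has an infinite strictly descending chain of ideals.
\item For every $h\in\CC$, there is a simple grading-restricted $V$-module with lowest conformal weight $h$.
\end{enumerate}
In particular, $V$ is neither simple nor $C_2$-cofinite.
\end{thm}
\begin{proof}
For (1), the subspaces $J_n=V\cap\pi^{-1}(C_{\leq -10n})$, $n\in\NN$, form a descending chain of ideals by Proposition \ref{prop:half}. The vector $\vac\otimes e^{2n\gamma}$ is even, and $(\alpha,2n\gamma)=-10n$. So this vector lies in $J_n$ but not in $J_{n+1}$.

For (2), we compose $\pi$ with the quotient map $C_{\leq 0}\rightarrow C_{\leq 0}/C_{\leq -1}\cong C_0$. This gives a homomorphism $V\rightarrow C_0$ sending $\omega_V$ to $\omega^\perp$. Let $\Gamma$ be the sublattice of $\Lambda$ orthogonal to both $\beta_+$ and $\beta_-$. The orthogonal complement of $\beta_+$ in $\mathfrak{h}$ is the orthogonal direct sum of $\CC\gamma$ and $\CC\otimes\Gamma$. Therefore
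\[
C_0=M_\gamma\otimes V_\Gamma,
\]
where $M_\gamma$ is the rank-one Heisenberg algebra generated by $\gamma$. The projection of $\rho$ to $\CC\gamma$ is $\gamma/30$, so $\omega^\perp$ is the sum of
\[
\tfrac{1}{30}(\gamma_{-1}^2+\gamma_{-2})\vac\in M_\gamma
\]
and a conformal vector of $V_\Gamma$. For the latter, the weight spaces of $V_\Gamma$ are finite dimensional and the weights lie in $\NN$, by Assumption \ref{assum}.

For $t\in\CC$, let $F_t$ be the Fock module for $M_\gamma$ on which $\gamma_0$ acts by $t$. Its lowest conformal weight is $t(t-1)/30$, and we choose $t$ so that this equals $h$. Then $W=F_t\otimes V_\Gamma$ is a $V$-module with finite-dimensional weight spaces, its weights lie in $h+\NN$, and $W_{[h]}\neq 0$.

Choose a submodule $N\subseteq W$ with $\dim N_{[h]}$ positive and minimal. We may assume that $N$ is generated by $N_{[h]}$. Then every proper submodule of $N$ meets $N_{[h]}$ trivially, and hence so does the sum of all proper submodules. The quotient of $N$ by this sum is a simple grading-restricted module with lowest conformal weight $h$.

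Finally, $V$ is $\NN$-graded and has infinitely many simple modules in $\rep(V)$, so it is not $C_2$-cofinite.
\end{proof}

\section{$C_2$-cofinite examples}\label{sec:examples}

We now give two pairs $(\Lambda,\rho)$ which satisfy Assumption \ref{assum}. Together with Lemma \ref{lem:ambient}, Proposition \ref{prop:dual_pair}, and Theorem \ref{thm:commutant}, they prove Theorem \ref{thm:intro_counter}. A third pair illustrates Theorem \ref{thm:intro_mirror}.

\subsection{An ambient algebra of CFT type}

Let $\Lambda=\ZZ\beta_+\oplus\ZZ\beta_-$ with Gram matrix $\left(\begin{smallmatrix}3&2\\2&3\end{smallmatrix}\right)$, and let $\rho=\frac{1}{10}(\beta_++\beta_-)$. Then $(\rho,\beta_\pm)=\frac{1}{2}$ and $(\rho,\rho)=\frac{1}{10}$. Moreover,
\[
\wt(a\beta_++b\beta_-)=\frac{a(a-1)}{2}+\frac{b(b-1)}{2}+(a+b)^2.
\]
This is a non-negative integer, and it vanishes only for $a=b=0$. So Assumption \ref{assum} holds, and $A(\Lambda,\rho)$ is of CFT type with central charge $-\frac{6}{5}$. This proves Theorem \ref{thm:intro_counter}(1).

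\subsection{A strongly finite ambient algebra}

Let $\Lambda=\ZZ^4$ with its standard form, and let
\[
\rho=(\tfrac{1}{2},\tfrac{1}{2},\tfrac{1}{2},\tfrac{1}{2}),\qquad\beta_+=(-1,1,1,0),\qquad\beta_-=(-1,1,0,1).
\]
Then $\wt(\lambda)=\sum_i\lambda_i(\lambda_i-1)/2\in\NN$, so Assumption \ref{assum} holds. The algebra $A=A(\Lambda,\rho)$ has central charge $-10$.

To show that $A$ is self-contragredient, we use Li's theorem \cite[Theorem 3.1]{Li} that the space of invariant bilinear forms on $A$ is dual to $A_{(0)}/L(1)A_{(1)}$. The vector $\vac\otimes e^{2\rho}$ is even and has weight $0$. Since the weight-one subspace of $SF$ is odd, the component of $A_{(1)}$ of $\Lambda$-degree $2\rho$ consists of the vectors $\vac\otimes h_{-1}e^{2\rho}$, $h\in\mathfrak{h}$. These are killed by $L(1)$, by \eqref{eqn:L1}. As $L(1)$ preserves the $\Lambda$-grading, $\vac\otimes e^{2\rho}\notin L(1)A_{(1)}$. So $A$ has a non-zero invariant bilinear form, which is non-degenerate because $A$ is simple. This proves Theorem \ref{thm:intro_counter}(2).

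\subsection{A non-semisimple mirror equivalence}\label{subsec:nonss}

Let $\Lambda=\ZZ\beta$ with $(\beta,\beta)=1$, and let $\rho=-\beta/2$. Then $\wt(n\beta)=n(n+1)/2$. The weight-zero vector $e^{-\beta}$ is odd, so $A=A(\Lambda,\rho)$ is of CFT type.

Put $\eta=e^\beta$, and let $\zeta$ be the multiple of $L(-1)e^{-\beta}$ such that $\eta_1\zeta=\vac$. The kernel of $\eta_0$ on $V_\Lambda$ equals its image, and it is a copy of $SF$ generated by $\eta$ and $\zeta$, with conformal vector $\omega_\rho$ \cite{Ka}. So the kernel of $\Id\otimes\eta_0$ on $\bA$ is $SF\otimes SF$. The two pairs
\[
(\psi^++\eta,\ \psi^-)\qquad\text{and}\qquad(\eta,\ \zeta-\psi^-)
\]
each satisfy \eqref{eqn:SF}, and they anticommute with one another. They therefore generate a second factorization $\bU\otimes\bV$ of this kernel into two copies of $SF$, whose conformal vectors add up to $\omega$.

Each of $\bU$ and $\bV$ contains a vector whose zero mode is $\Id\otimes\eta_0$. Thus their commutants in $\bA$ lie in $\bU\otimes\bV$, and \eqref{eqn:SF_commutant} shows that they are mutual commutants. By Lemma \ref{lem:commutant}, $U=\bU_{\bar 0}$ and $V=\bV_{\bar 0}$ form a dual pair of triplet algebras in $A$, so Theorem \ref{thm:intro_mirror} applies.

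The map $\Id\otimes\eta_0$ is a surjection of $U\otimes V$-modules from $A$ onto $(\bU\otimes\bV)_{\bar 1}$. So $\bU_{\bar 1}\otimes V$ is a quotient of $A$. It is not a submodule of $A$, because the commutant of $V$ is $U$. Hence $A$ is not a semisimple $U\otimes V$-module, and $\cU_A$ is not semisimple. In particular, self-contragredience cannot be dropped from Corollary \ref{cor:semisimple}.

\begin{remark}\label{rem:limits}
We do not know whether there is a counterexample to (I) in which $A$ is both self-contragredient and of CFT type. Corollary \ref{cor:semisimple} gives a necessary condition for the commutant to be well behaved in that setting. If $(U,V)$ is a dual pair in such a simple algebra $A$, with $U$ strongly finite, then $V$ can be strongly finite only if $A$ is semisimple as a $U$-module.
\end{remark}

\end{document}
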